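\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Sylow $2$-subgroup of $HS$, by hand]{The Cohomology of the Sylow
$2$-Subgroup of the Higman--Sims Group, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adem, Carlson, Karagueuzian and Milgram used a computer to find the
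Poincar\'e series of the mod $2$ cohomology of the Sylow $2$-subgroup of
$HS$, and to show that this ring has $17$ minimal generators and $79$ minimal
relations. We prove their theorem with no machine calculation, using the Tate
cohomology of the Klein four-group. The relations can be chosen to form a
Gr\"obner basis with quadratic leading terms.
\end{abstract}

\maketitle

\section{Introduction}

Among the sporadic simple groups of $2$-rank four, the Higman--Sims group $HS$
and the Conway group $Co_3$ have the largest Sylow $2$-subgroups, and what is
known about their mod $2$ cohomology has depended on computers
\cite{ACKM,KGE}. The ring $H^*(S,\F_2)$ for $S=Syl_2(HS)$, a group of order
$2^9$, was determined by Adem, Carlson, Karagueuzian and Milgram \cite{ACKM}.
They calculated the $E_2$-term of a spectral sequence by hand. For its
collapse, and for the generators and relations, they relied on a machine
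calculation of ten steps of a minimal resolution and of the kernels of various
restriction maps. Green and King \cite{GK} later computed the ring with a
general program for $p$-groups. We know of no proof that avoids the computer.

Here we give such a proof of the main theorem of \cite{ACKM}.

\begin{theorem}\label{main}
The Poincar\'e series of $H^*(S,\F_2)$ is
\[
\frac{(1+x)^2(1-x+x^2)(1+2x^2-x^5)}{(1-x)^2(1-x^4)(1-x^8)}.
\]
A minimal presentation of this ring has seventeen generators, of degrees
\[
1,1,1,2,2,2,2,3,3,3,3,4,4,5,6,7,8,
\]
and seventy-nine relations.
\end{theorem}

\begin{remark}
This is the series obtained in \S6 of the arXiv version of \cite{ACKM}; in the
introduction there, $2x^2$ is misprinted as $2x$. We give the leading term of
every relation. We do not work out the lower terms, which depend on the choice
of generators, or the Steenrod operations tabulated in \cite{ACKM}.
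\end{remark}

The method is as follows. Write $S=A\colon D$ with $A\cong(\Z/4)^3$ and
$D\cong D_8$, and let $V$ and $W$ be the two four-groups in $D$. As a
$V$-module, $H^*(A)$ is a sum of free modules and Heller shifts of the trivial
module. So the ring $H^*(V;H^*(A))$ can be read off from the Tate cohomology of
$V$. The Gysin sequence for $V\subset D$ then gives the ring $H^*(D;H^*(A))$,
and shows that it is detected on $V$ and $W$. Over these two subgroups the
differentials that matter have torsion-free targets, and are therefore zero.
This proves the following result of \cite{ACKM}.

\begin{theorem}\label{collapse}
All differentials vanish in the mod $2$ Lyndon--Hochschild--Serre spectral
sequence of $S=A\colon D$.
\end{theorem}

The number $79$ is then explained by a sharper statement.

\begin{theorem}\label{basis}
There are seventeen minimal generators of $H^*(S,\F_2)$, and seventy-nine
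products of two of them, such that the monomials divisible by none of these
products form a basis. The products are the leading terms of a Gr\"obner basis
for the ideal of relations.
\end{theorem}

The choice of spectral sequence comes from \cite{ACKM}. So does the idea of
factoring the polynomial part of $H^*(A)$ as a tensor product of modules, which
is based there on work of Karagueuzian and Symonds \cite{KS}. The use of
torsion-freeness to kill differentials is borrowed from Borel's approach to
fixed point theory. Apart from the presentation of $S$, we assume nothing from
these papers. The background we need is in \cite{Be,Ev}. We write $\F=\F_2$,
and all unspecified coefficients are in $\F$.

\section{The structure of $S$}\label{s:group}

Let
\[
A=\{(n_1,n_2,n_3,n_4)\in(\Z/4)^4 \mid n_1+n_3=n_2+n_4\},
\]
and let $D=\langle s,t\rangle\cong D_8$ act by
\[
s(n)=(n_4,n_1,n_2,n_3),\qquad t(n)=-(n_4,n_3,n_2,n_1).
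\]
On the basis $v_1=(1,1,0,0)$, $v_2=(0,1,1,0)$, $v_3=(0,0,1,1)$ the action is
\[
s\colon v_1\mapsto v_2\mapsto v_3\mapsto v_1-v_2+v_3,\qquad
t\colon v_1\mapsto -v_3,\ v_2\mapsto -v_2 .
\]
This is the presentation of $S=A\colon D$ used in \cite{ACKM}. Put
\[
V=\langle s^2,ts\rangle,\qquad W=\langle s^2,t\rangle,\qquad \tau=ts^2 .
\]
Up to sign, $V$ permutes the coordinates as the group generated by
$\sigma_1=(13)$ and $\sigma_2=(24)$, the group $W$ permutes them regularly, and
$\tau$ acts as $(12)(34)$. We have $D=V\colon\langle\tau\rangle$. Let
$b\in H^1(D)$ be the character with kernel $V$. Its product with the character
with kernel $W$ is zero, by the usual presentation of $H^*(D_8)$.

The coordinate $n_j$ gives classes $e_j\in H^1(A)$ and $x_j\in H^2(A)$, namely
its reduction mod $2$ and its first Chern class mod $2$. Then
$H^*(A)=\Lambda\otimes P$, where
\[
\Lambda=\Lambda(e_1,\dots,e_4)/(\textstyle\sum e_j),\qquad
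P=\F[x_1,\dots,x_4]/(\textstyle\sum x_j),
\]
and $D$ acts by permuting the subscripts. We write $\Lambda^l$ and $P^d$ for
the parts of degree $l$ in the $e_j$ and of degree $d$ in the $x_j$. Set
\[
e=e_1+e_3=e_2+e_4,\qquad w=x_1+x_3=x_2+x_4,\qquad
F_1=x_1x_3,\qquad F_2=x_2x_4 .
\]
The class $e$ extends to a character of $S$ which is trivial on $D$. We denote
this character by $e$ as well.

\begin{lemma}\label{classes}
\begin{enumerate}
\item[(a)] The class $F_1F_2$ extends to $S$, and the classes $F_1$ and
$e_1e_3$ extend to $A\colon V$.
\item[(b)] On $A\colon V$ the character $e$ lifts to a homomorphism to $\Z/4$.
\item[(c)] There is a complement to $A$ in $A\colon W$ on which $e$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A$ act diagonally on $\mathbb C^4$ by the characters
$\sqrt{-1}^{\,n_j}$, let $s$ permute the coordinates, and let $t$ permute and
conjugate them. This is a real representation of $S$. Its top Stiefel--Whitney
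class restricts to $F_1F_2$. The first and third coordinates span a
subrepresentation for $A\colon V$, whose top class restricts to $F_1$. For
$e_1e_3$, let $A$ act on $\mathbb R^2$ by the signs $(-1)^{n_1},(-1)^{n_3}$,
and let $V$ permute the two coordinates as it permutes $1$ and $3$.

(b) The homomorphism $v_1,v_2,v_3\mapsto 1,-1,1$ lifts $e$. It is negated by
both $s$ and $t$, so it is fixed by $V$.

(c) Let $y=v_2-v_3$. Then $t(v_2)=-v_2$, $s^2(y)=-y$, and
$v_2+t(y)=v_1=y+s^2(v_2)$. So $v_2t$ and $ys^2$ are commuting involutions, and
$e(v_2t)=1$.
\end{proof}

\section{Modules for the two four-groups}

We begin with the invariants of $V$. This group fixes a hyperplane pointwise;
invariant forms for such groups are studied in general by Hartmann and Shepler
\cite{HS}. For $j=1,2$ put
\[
f_j=x_je+we_j,\qquad g_j=ee_j,\qquad
\nu=we_1e_2+x_2ee_1+x_1ee_2,\qquad \eta=ee_1e_2 .
\]
The element $\tau$ fixes $e,w,\nu,\eta$, and exchanges the subscripts of
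$F_j,f_j,g_j$. Note that $g_1=e_1e_3$ and
\begin{equation}\label{products}
ef_j=wg_j,\qquad e\nu=w\eta,\qquad e^2=eg_j=e\eta=0 .
\end{equation}

\begin{lemma}\label{invariants}
$H^*(A)^V$ is free over $P_0=\F[w,F_1,F_2]$ on
$1,e,f_1,f_2,g_1,g_2,\nu,\eta$.
\end{lemma}

\begin{proof}
Since $x_j^2=wx_j+F_j$, the ring $P$ is free over $P_0$ on $1,x_1,x_2,x_1x_2$.
The element $\sigma_j$ adds $w$ to $x_j$ and $e$ to $e_j$, and fixes the other
members of $\{w,x_1,x_2,e,e_1,e_2\}$. Put $\Delta_j=1+\sigma_j$. It follows
that $P^V=P_0$, which settles exterior degrees $0$ and $3$.

An element $\alpha e+\beta_1e_1+\beta_2e_2$ is invariant exactly when
$\beta_j=\Delta_j\alpha\in P_0$. This means that $\alpha$ is in the $P_0$-span
of $1,x_1,x_2$, and gives $e,f_1,f_2$.

An element $\alpha e_1e_2+\beta_1ee_1+\beta_2ee_2$ is invariant exactly when
$\alpha\in P_0$, $\Delta_1\beta_2=\Delta_2\beta_1=\alpha$ and
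$\Delta_1\beta_1=\Delta_2\beta_2=0$. This means that $\alpha=\gamma w$,
$\beta_1\in\gamma x_2+P_0$ and $\beta_2\in\gamma x_1+P_0$ for some
$\gamma\in P_0$, and gives $\nu,g_1,g_2$.
\end{proof}

\begin{lemma}\label{factor}
The $\F[w]$-span $\bar P$ of $1,x_1,x_2,x_1x_2$ is a $D$-submodule of $P$, and
$P=\F[F_1,F_2]\otimes\bar P$. We have $\bar P^d=P^d$ for $d\le1$, and
$\bar P^d$ is a free $V$-module for $d\ge2$.
\end{lemma}

\begin{proof}
For $d\ge2$ the elements $w^{d-2}\{x_1x_2,x_2x_3,x_3x_4,x_4x_1\}$ form a basis
of $\bar P^d$. They are permuted by $D$, and regularly by $V$. The rest is
clear.
\end{proof}

Now let $U$ be $V$ or $W$. Call an element of an $H^*(U)$-module
\emph{torsion} if a nonzero element of the polynomial ring $H^*(U)$ kills it.
Recall that the torsion in the Tate cohomology ring $\hat H^*(U)$ is its
negative part, and that $\hat H^{-1}(U)=\F$. Write $X\simeq Y$ if two modules
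agree up to free summands, and $\Omega$ for the Heller shift. If
$X\simeq\Omega^\kappa\F$, then $\hat H^c(U;X)\cong\hat H^{c-\kappa}(U)$. Under
these isomorphisms, cup products correspond to products in $\hat H^*(U)$.

\begin{lemma}\label{heller}
Let $d\le1$ and $(\kappa_0,\kappa_1,\kappa_2,\kappa_3)=(0,1,-1,0)$. Put
$\kappa=\kappa_l+d$ if $U=V$, and $\kappa=-(\kappa_l+d)$ if $U=W$.
\begin{enumerate}
\item[(a)] $\Lambda^l\otimes P^d\simeq\Omega^\kappa\F$. Hence the torsion in
$\hat H^*(U;\Lambda^l\otimes P^d)$ is the part of degree less than $\kappa$,
and the quotient by it is free over $H^*(U)$ on one generator of degree
$\kappa$. In particular there is no torsion in degrees $\ge2$.
\item[(b)] The product of the generators for $\Lambda^1$ and $\Lambda^2$ is the
generator for $\Lambda^3$. The product of those for $\Lambda^l$ and $P^1$ is
the generator for $\Lambda^l\otimes P^1$.
\end{enumerate}
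\end{lemma}

\begin{proof}
We have $P^1\cong\Lambda^1$, $\Lambda^3\cong\F$ and
$\Lambda^2\cong(\Lambda^1)^*$. Over $V$, the map sending $e_1,e_2,e$ to
$\Delta_2,\Delta_1,\Delta_1\Delta_2$ identifies $\Lambda^1$ with the radical
$\Omega\F$ of $\F V$. Over $W$, the module $\Lambda^1$ is the regular module
divided by its socle, which is $\Omega^{-1}\F$. This proves (a).

For (b) we need only check that $\Lambda^1\otimes\Lambda^2\to\Lambda^3$ is an
isomorphism up to free summands. It is the evaluation map of a module of odd
dimension, so it is a split surjection, and its source is $\simeq\F$.
\end{proof}

\section{The $E_2$-term for the subgroup $A\colon V$}

For $U\subseteq D$ put $E(U)=H^*(U;H^*(A))$. This is a trigraded commutative
ring. An element of $H^c(U;\Lambda^l\otimes P^d)$ has \emph{tridegree}
$(c,l,d)$, \emph{column} $c$, \emph{row} $l+2d$ and \emph{degree} $c+l+2d$. In
this section we find the ring $C=E(V)^\tau$.

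Let
\[
\ep\in H^1(V;\Lambda^1),\qquad p\in H^1(V;P^1),\qquad
\theta\in\hat H^{-1}(V;\Lambda^2)
\]
be the generators given by Lemma \ref{heller}. Each spans its group, so $\tau$
fixes it. Let $R$ be the ring $\hat H^*(V;H^*(A))$ modulo torsion. By Lemmas
\ref{factor} and \ref{heller}, $R$ is free over $H^*(V)[F_1,F_2]$ on the eight
elements $\theta^\alpha\ep^\beta p^\gamma$. Here and below the exponents
$\alpha,\beta,\gamma,\delta$ are $0$ or $1$, and $q,r\ge0$.

The natural ring homomorphism $\rho\colon E(V)\to R$ is onto in columns
$\ge0$. Column $0$ of $R$ is spanned over $\F[F_1,F_2]$ by $1$,
$H^1(V)\theta$, $\theta p$ and $\theta\ep$. Comparing tridegrees with Lemma
\ref{invariants}, we find that
\begin{equation}\label{rho}
\rho(w)=\rho(e)=\rho(f_j)=0,\quad \rho(g_j)=a_j\theta,\quad
\rho(\nu)=\theta p,\quad \rho(\eta)=\theta\ep ,
\end{equation}
where $a_1,a_2$ is a basis of $H^1(V)$ exchanged by $\tau$. Put $z=a_1+a_2$ and
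$u=a_1a_2$. Since $H^*(V)$ is free over $\F[z,u]$ on $1,a_1$, the elements
$u^q$, $z^ru^qa_1$, $z^ru^qa_2$ form a basis of $H^*(V)$.

\begin{lemma}\label{permuted}
$E(V)$ is free over $\F[F_1,F_2]$ on a set $\cB=\cB_1\cup\cB_2$, where $\tau$
permutes each of $\cB_1$ and $\cB_2$. The set $\cB_1$ is mapped bijectively by
$\rho$ to the set of elements
\[
\{u^q,\ z^ru^qa_1,\ z^ru^qa_2\}\cdot\theta^\alpha\ep^\beta p^\gamma
\]
other than $\theta$. The set $\cB_2$ is killed by $\rho$, and is
\[
\cB_2=w^r\{w,e,f_1,f_2,wg_1,wg_2,w\nu,w\eta\}\ \cup\ \{ep\}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{factor}, $E(V)=\F[F_1,F_2]\otimes N$ with
$N=H^*(V;\Lambda\otimes\bar P)$. In column $0$, use Lemma \ref{invariants} and
\eqref{rho}, and put $1,g_1,g_2,\nu,\eta$ in $\cB_1$.

In positive columns only $\bar P^0$ and $\bar P^1$ contribute to $N$. By Lemma
\ref{heller}, $\rho$ is then an isomorphism in every tridegree with $d\le1$,
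except $(1,1,1)$. There $R$ is zero, while
$H^1(V;\Lambda^1\otimes P^1)\cong\hat H^{-1}(V)=\F$. This group is spanned by
$ep$, because $p$ corresponds to $1\in\hat H^0(V)$ and $e$ to the nonzero
element of $\hat H^{-1}(V)$. (The class $e$ is not a norm, as $\Lambda^1$ has
no free summand.) The remaining members of $\cB_1$ are thus unique lifts, so
$\tau$ permutes them.
\end{proof}

We can now name the generators. All of them except $b$ are elements of $C$.
Each entry below gives a generator, its tridegree and its degree.
\[
\begin{array}{l|c|c||l|c|c}
b&(1,0,0)&1& & & \\
m=F_1+F_2&(0,0,2)&4& h=F_1F_2&(0,0,4)&8\\
e&(0,1,0)&1& w&(0,0,1)&2\\
f=f_1+f_2&(0,1,1)&3& i=F_1f_1+F_2f_2&(0,1,3)&7\\ \hline
z=a_1+a_2&(1,0,0)&1& z'=g_1+g_2&(0,2,0)&2\\
u=a_1a_2&(2,0,0)&2& u'=a_1g_2=a_2g_1&(1,2,0)&3\\
p&(1,0,1)&3& p'=\nu&(0,2,1)&4\\
k=F_1a_1+F_2a_2&(1,0,2)&5& k'=F_1g_1+F_2g_2&(0,2,2)&6\\
\ep&(1,1,0)&2& \ep'=\eta&(0,3,0)&3
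\end{array}
\]
The equation $a_1g_2=a_2g_1$ holds because $\rho$ is injective in that
tridegree. Put
\[
\cG=\{z,u,p,k,\ep\},\quad \cG'=\{z',u',p',k',\ep'\},\quad
\cT=\{m,f,i,z,k,z',k'\}.
\]
A prime stands for multiplication by $\theta$, in the sense that
$\rho(g')=\theta\rho(g)$ for $g\in\cG$. The members of $\cT$ lie in the ideal
$(1+\tau)E(V)$ of $C$. From \eqref{products} we get
\begin{equation}\label{products2}
wz'=ef,\quad wk'=ei,\quad w\ep'=ep',\quad e^2=ez'=ek'=e\ep'=0 .
\end{equation}

Order the generators by
\[
b<m<h<e<w<f<i<z<u<p<k<\ep<z'<u'<p'<k'<\ep' ,
\]
and order the monomials of a given degree reverse lexicographically. Thus a
monomial is smaller than $\mu$ if it involves a generator below all those that
occur in $\mu$.

\begin{definition}\label{forbidden}
The following $79$ monomials are \emph{forbidden}.
\[
\begin{array}{llr}
(1)& g'\tilde g' \text{ for } g,\tilde g\in\cG&15\\
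(2)& g\tilde g' \text{ for } g,\tilde g\in\cG \text{ with } \tilde g<g&10\\
(3)& g^2,\ gg' \text{ for } g\in\{p,k,\ep\}&6\\
(4)& f^2,\ fi,\ i^2, \text{ and } fy,\ iy \text{ for } y\in\cG\cup\cG'&23\\
(5)& wy \text{ for } y\in\cG\cup\cG',\ y\ne p'&9\\
(6)& e^2, \text{ and } ey \text{ for } y\in\cG\cup\cG',\ y\ne p,p'&9\\
(7)& by \text{ for } y\in\cT&7
\end{array}
\]
A monomial is \emph{standard} if no forbidden monomial divides it.
\end{definition}

The standard monomials not involving $b$, $m$ or $h$ are of two types.
\begin{enumerate}
\item[I.] The monomials $z^ru^qp^\gamma k^\delta\ep^\beta$, and those obtained
from them by priming one copy of the largest generator that occurs.
\item[II.] The monomials $w^re^\alpha\{1,f,i,p'\}$ other than $1$ and $p'$,
together with $ep$.
\end{enumerate}

\begin{proposition}\label{C}
The standard monomials not involving $b$ form a basis of $C$. Each forbidden
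monomial in \textup{(1)--(6)} is equal in $C$ to a sum of smaller monomials.
\end{proposition}

\begin{proof}
Recall that $\F[F_1,F_2]$ is free over its invariant ring $\F[m,h]$ on
$1,F_1$. So $C$ is free over $\F[m,h]$ on the following elements: the fixed
members of $\cB$, and $(1+\tau)y$ and $(1+\tau)F_1y$ for one $y$ in each orbit
of length two.

From $\cB_2$ we obtain $ep$ and $w^r\{w,e,f,i,wz',wk',wp',w\ep'\}$. By
\eqref{products2} these are the monomials of type II. They therefore form an
$\F[m,h]$-basis of the ideal $J=C\cap\ker\rho$. From $\cB_1$ we obtain an
$\F[m,h]$-basis of $C/J=\rho(C)$, consisting of the elements
$z^ru^qk^\delta\theta^\alpha\ep^\beta p^\gamma\ne\theta$. The monomials of type
I map bijectively to these. This proves the first statement.

For the second we may discard multiples of $m$ and $h$, since they are smaller
than every monomial in (1)--(6). In cases (1)--(3) we may discard $J$ for the
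same reason, and so calculate in $R$. As $\Lambda^4=0$, we have
$\theta^2=\theta\ep^2=0$, which deals with (1) and with $\ep\ep'$. For (2), use
$g\tilde g'=\tilde gg'$. Next,
\[
k^2=mzk+m^2u+hz^2,\qquad kk'=mzk'+m^2u'+hzz'.
\]
By their tridegrees, $\ep^2$ is a linear combination of $z^2z'$ and $zu'$, and
$p^2$ is a linear combination of $mz^2$, $mu$ and $zk$. Multiplying by $\theta$
shows that $pp'$ is a linear combination of $mzz'$, $mu'$ and $zk'$. All these
monomials are smaller than the ones they express.

The monomials in (4)--(6) lie in $J$. Modulo $m$ and $h$, each is thus a sum of
monomials of type II of its own tridegree. A monomial in (4) has $c>0$ or
$l>1$, so $f$ and $i$ do not occur in this sum. Every other monomial of type II
involves $e$ or $w$, and is smaller. In (5) and (6), the monomials in column
$0$ are covered by \eqref{products2}. The only monomial of type II in a
positive column is $ep$. It is smaller than every monomial in (5), and no
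monomial in (6) has its tridegree.
\end{proof}

\section{The $E_2$-term for $S$}

\begin{lemma}\label{onto}
Restriction maps $E(D)$ onto $C$.
\end{lemma}

\begin{proof}
We lift the sixteen generators. Those in column $0$ are $D$-invariants of
$H^*(A)$. Those in $\cT$ are restrictions of transfers, since
$\res\circ\tr=1+\tau$. The class $u$ is the restriction of the second
Stiefel--Whitney class of the irreducible $2$-dimensional representation of
$D$.

There remain $\ep$, $p$ and $u'$. They lie in $H^1(V;X)^\tau$, where $X$ is
$\Lambda^1$, $P^1\cong\Lambda^1$ or $\Lambda^2$. Consider the exact sequence
\[
H^1(D;X)\to H^1(V;X)^\tau\to H^2(D/V;X^V)\to H^2(D;X).
\]
As $\langle\tau\rangle$-modules,
$\Lambda^1=\langle e\rangle\oplus\langle e_1,e_2\rangle$ and
$\Lambda^2=\langle g_1,g_2\rangle\oplus\langle e_1e_2\rangle$, so $X^V$ is a
direct summand of $X$. Hence the last map is injective, even after restriction
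to $\langle\tau\rangle$. The first map is therefore onto.
\end{proof}

Choose trihomogeneous lifts of the sixteen generators to $E(D)$, and keep the
same names for them. For $m,f,i,z,k,z',k'$ we take the transfers of
\begin{equation}\label{transfers}
F_1,\quad f_1,\quad F_1f_1,\quad a_1,\quad F_1a_1,\quad g_1,\quad F_1g_1 .
\end{equation}

\begin{proposition}\label{ED}
\begin{enumerate}
\item[(a)] The standard monomials form a basis of $E(D)$, and each forbidden
monomial is a sum of smaller monomials of the same tridegree.
\item[(b)] Restriction $E(D)\to E(V)\times E(W)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the Gysin sequence of a subgroup of index two,
\[
\cdots\to E(D)\xrightarrow{\ b\ }E(D)\xrightarrow{\res}E(V)
\xrightarrow{\tr}E(D)\xrightarrow{\ b\ }E(D)\to\cdots .
\]
By Lemma \ref{onto}, $E(D)/(b)=C$ and $\ker(\tr)=C$. The kernel of
$\res\circ\tr=1+\tau$ is also $C$. So restriction is injective on
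$\Ann(b)=\tr E(V)$; that is,
\begin{equation}\label{meet}
(b)\cap\Ann(b)=0 .
\end{equation}
Hence $b$ acts injectively on $(b)\cong E(D)/\Ann(b)$. This is therefore a free
$\F[b]$-module, and its quotient by $b$ is $C/(1+\tau)E(V)$.

The elements $F_1^qF_2^ry$ with $y\in\cB$ form a basis of $E(V)$ permuted by
$\tau$. So the fixed ones, namely $h^ry$ with $\tau y=y$, form a basis of
$C/(1+\tau)E(V)$. By Lemma \ref{permuted} and the list of types I and II, these
are exactly the standard monomials that involve neither $b$ nor a member of
$\cT$. Their multiples by positive powers of $b$ are thus a basis of $(b)$.
With Proposition \ref{C} this shows that the standard monomials are a basis of
$E(D)$.

The monomials in (7) vanish, because $b$ kills transfers. For (1)--(6) apply
Proposition \ref{C}, noting that multiples of $b$ are smaller than all of these
monomials. This proves (a).

A class that vanishes on $V$ lies in $(b)$. A class that vanishes on $W$ is a
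multiple of the character with kernel $W$, by the Gysin sequence for $W$, and
so lies in $\Ann(b)$. Now \eqref{meet} gives (b).
\end{proof}

\begin{corollary}\label{series}
The Poincar\'e series of $E(D)$ is the one in Theorem \ref{main}.
\end{corollary}

\begin{proof}
The monomials of types I and II have generating function
\begin{align*}
\Pi_1&=\Bigl(\frac{(1+x^2)(1+x^3)(1+x^5)}{(1-x)^2}-x\Bigr)
      +\Bigl(\frac{(1+x^3)(1+x^4)}{1-x}-1\Bigr)\\
     &=\frac{1+2x^2+x^3+x^5+2x^7+x^{10}}{(1-x)^2}.
\end{align*}
Those among them that involve no member of $\cT$ have generating function
\[
\Pi_2=\Bigl(\frac{(1+x^2)(1+x^3)}{1-x}-x\Bigr)
     +\Bigl(\frac{1+x^4}{1-x}-1\Bigr)
     =\frac{1+2x^2+x^3+x^4+x^5}{1-x}.
\]
So the series of $E(D)$ is
\[
\frac{\Pi_1}{(1-x^4)(1-x^8)}+\frac{x\,\Pi_2}{(1-x)(1-x^8)}
=\frac{1+x+2x^2+3x^3+x^4+x^5+x^6-x^8-x^9}{(1-x)^2(1-x^4)(1-x^8)} .
\]
The numerator is $(1+x)^2(1-x+x^2)(1+2x^2-x^5)$.
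\end{proof}

\section{Collapse of the spectral sequence}

Let $E_r(U)$ be the spectral sequence of $A\colon U$, so that $E_2(U)=E(U)$.
Restriction and transfer between subgroups of $D$ are maps of spectral
sequences. Call a class \emph{low} if it has a tridegree with $d\le1$ and lies
in a row $\le4$. Rows $0$ to $3$ are spanned by low classes.

\begin{lemma}\label{low}
Let $U$ be $V$ or $W$. Every low class in $E(U)$ is a permanent cycle, and
$E_r(U)=E_2(U)$ in rows $\le5-r$.
\end{lemma}

\begin{proof}
We first show that each $H^*(U;\Lambda^l\otimes P^d)$ with $d\le1$ contains a
permanent cycle that is not torsion. By Lemma \ref{heller}(b), it is enough to
do this for $\Lambda^1$, $P^1$ and $\Lambda^2$.

The extension splits, so no differential hits row $0$. This settles
$\Lambda^1$.

For $P^1$, embed $A$ in the torus
$T=\{\zeta\in U(1)^4\mid\zeta_1\zeta_3=\zeta_2\zeta_4\}$, on which $D$ acts by
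the same formulas. Restriction identifies $H^*(BT)$ with $P$. In the spectral
sequence of $BT\to B(T\colon U)\to BU$, row $1$ is zero and row $0$ is not hit.
So row $2$ consists of permanent cycles, and by naturality so does
$H^*(U;P^1)$.

For $\Lambda^2$ and $U=V$, take $g_1$. It is a permanent cycle by Lemma
\ref{classes}(a), and is not torsion by \eqref{rho}.

For $\Lambda^2$ and $U=W$, the only possible differential is
$d_2\colon H^*(W;\Lambda^2)\to H^*(W;\Lambda^1)$. Its target is torsion-free of
rank one, by Lemma \ref{heller}(a). If $d_2\ne0$, then $\lambda e$ is therefore
a boundary for some homogeneous $\lambda\ne0$ in $H^*(W)$. The product
$\lambda e\in H^*(A\colon W)$ then has filtration equal to its degree, so it is
inflated from $W$. It vanishes on $W$, so it is zero. But on the complement of
Lemma \ref{classes}(c) it is a product of two nonzero polynomials. Hence
$d_2=0$ on $H^*(W;\Lambda^2)$.

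Since the modules $H^*(U;\Lambda^l\otimes P^d)$ have rank one, it follows that
for every low class $y$ there is a homogeneous $\lambda\ne0$ in $H^*(U)$ such
that $\lambda y$ is a permanent cycle.

Suppose now that $d_2,\dots,d_{r-1}$ vanish on low classes. If one of these
differentials ends in a row $\le5-r$, then it starts in a row $\le3$. So
$E_r=E_2$ in rows $\le5-r$. For a low class $y$, the element $d_ry$ lies in
these rows and in a column $\ge2$, where there is no torsion by Lemma
\ref{heller}(a). As $\lambda\,d_ry=d_r(\lambda y)=0$, we get $d_ry=0$. The
lemma follows by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
Suppose that $E_r(D)=E_2(D)$. We show that $d_r$ kills the seventeen
generators.

All of them except $m,i,k,k',h$ are low. If $y$ is low, then $d_ry$ lies in a
row $\le5-r$. By Lemma \ref{low} it restricts to zero in $E_2(V)$ and in
$E_2(W)$, so it is zero by Proposition \ref{ED}(b).

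The class $h$ is a permanent cycle by Lemma \ref{classes}(a). The classes in
\eqref{transfers} are permanent cycles in $E(V)$, since $F_1$ is one by Lemma
\ref{classes}(a) and $f_1,a_1,g_1$ are low. Their transfers, which include
$m,i,k,k'$, are therefore permanent cycles too.
\end{proof}

\section{Generators and relations}

By Theorem \ref{collapse}, $E(D)$ is the associated graded ring of
$H=H^*(S)$. Lift the seventeen generators to $H$, keeping their names. We take
$b$ and $e$ to be the characters of \S\ref{s:group}. We take the members of
$\cT$ to be transfers from $A\colon V$ of lifts of the classes
\eqref{transfers}, so that $b$ kills them. In particular we take
$k=\tr(\tilde F_1a_1)$, where $\tilde F_1$ extends $F_1$. The standard
monomials form a basis of $H$, and those of column $\ge c$ span the $c$-th term
of the filtration.

\begin{lemma}\label{minimal}
The seventeen generators of $H$ are linearly independent modulo decomposable
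elements.
\end{lemma}

\begin{proof}
Let $\ell$ be a nonzero linear combination of the generators of one degree, and
suppose that $\ell$ is decomposable.

\emph{Generators in column $0$.} Restrict to $A$, which kills the generators in
positive columns. By Lemma \ref{invariants}, the ring $H^*(A)^D$ is free over
$\F[w,m,h]$ on $1$ and the seven elements $e,f,i,z',p',k',\ep'$. The ten
generators here have distinct tridegrees, and $w,m,h$ are indecomposable since
they are polynomial generators of the part with $l=0$. Only four products of
two of the other seven have the tridegree of one of the seven. They are
$e^2=f^2=ez'=0$ and $ef=wz'$. So all ten generators are indecomposable in
$H^*(A)^D$, and none of them occurs in $\ell$.

There are no decomposables in degree $1$. Hence $\ell$ is a combination of $u$
and $\ep$, or a combination of $p$ and $u'$, or is equal to $k$.

\emph{Degrees $2$ and $3$.} In $H$, multiplication by $b$ kills the standard
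monomials that involve a member of $\cT$, and takes the others to distinct
standard monomials. So the ideal $(b)+\Ann(b)$ is spanned by the standard
monomials that involve $b$ or a member of $\cT$. In degrees $1$, $2$ and $3$
the quotient ring $Q$ has the bases
\[
e;\qquad u,\ \ep,\ w;\qquad p,\ u',\ \ep',\ ew .
\]
By Lemma \ref{classes}(b), $e^2$ vanishes on $A\colon V$. So it lies in $(b)$,
and is zero in $Q$. The products $eu$ and $e\ep$ are zero in $C$, by the last
step in the proof of Proposition \ref{C}. In $H$ they are therefore sums of
multiples of $b$ and of standard monomials of column $\ge2$. The basis of $Q$
in degree $3$ lies in columns $\le1$, so $eu=e\ep=0$ in $Q$. Thus $ew$ is the
only nonzero decomposable element of $Q$ in degrees $2$ and $3$. This excludes
both cases.

\emph{Degree $5$.} Let $Z\cong(\Z/2)^2$ be generated by $(2,0,2,0)$ and
$(0,2,0,2)$, and put $Y=Z\times\langle s^2\rangle$. Then $H^*(Y)=H^*(Z)[a]$,
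with $a$ dual to $s^2$. The group $Y$ is generated by squares of elements of
$S$, so $H^1$ restricts to zero on it. The classes $e_j$ and $w$ vanish on $Z$,
hence so do $H^2$ and $H^3$. It follows that every decomposable element of
degree $5$ restricts on $Y$ to a multiple of $a^2$.

On the other hand, $k$ restricts on $A\colon V$ to
$\tilde F_1a_1+\tau(\tilde F_1)a_2$. Both $a_1$ and $a_2$ restrict to $a$,
because they form a basis of $H^1(V)$ and $\tau$ fixes $s^2$. So modulo $a^2$
the restriction of $k$ to $Y$ is $a\,(F_1+F_2)|_Z$. This is nonzero, since
$F_1$ and $F_2$ restrict to the fourth powers of the two coordinates of $Z$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{basis}]
The Poincar\'e series is given by Corollary \ref{series} and Theorem
\ref{collapse}. Lemma \ref{minimal} shows that our generators are minimal, and
their degrees are as stated.

Let $I$ be the kernel of the map onto $H$ from the polynomial ring on the
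seventeen generators, and let $\mathfrak n$ be the ideal generated by the
variables. Order the monomials of each degree by declaring a monomial of larger
column to be smaller, and breaking ties by the previous order. This order is
compatible with multiplication.

By Proposition \ref{ED}(a), each forbidden monomial $\mu$ is equal in $H$ to a
sum of smaller monomials. By induction on the order, it is a sum of smaller
standard monomials. Let $r_\mu\in I$ be this relation. Modulo the $r_\mu$,
every monomial reduces to a sum of standard monomials, and these are
independent in $H$. So the $79$ relations $r_\mu$ generate $I$, and form a
Gr\"obner basis.

Finally, $I\subseteq\mathfrak n^2$ by Lemma \ref{minimal}, and hence
$\mathfrak nI\subseteq\mathfrak n^3$. Each $r_\mu$ contains exactly one
forbidden monomial, namely $\mu$, which is a product of two variables. So the
$r_\mu$ are linearly independent modulo $\mathfrak n^3$. They are therefore a
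basis of $I/\mathfrak nI$, that is, a minimal set of relations.
\end{proof}

The basis also gives the detection theorem in the introduction of \cite{ACKM}.

\begin{corollary}
$H^*(S)$ is detected on the centralizers of the elementary abelian subgroups of
rank two.
\end{corollary}

\begin{proof}
No forbidden monomial involves $h$, so $h$ is not a zero divisor. The element
$m+b^4$ takes each standard monomial $\mu$ to $m\mu$, to $b^4\mu$, or to their
sum, and the terms that appear are standard. So it is not a zero divisor modulo
$h$, and $H$ has depth at least two. Now apply Carlson's theorem \cite{Ca}: if
$H^*(G)$ has depth at least $r$, then it is detected on the centralizers of the
elementary abelian subgroups of rank $r$.
\end{proof}

\begin{remark}
The arXiv version of \cite{ACKM} also asserts detection on nine abelian
subgroups $CI,\dots,CVI,2_A,2_B,2_C$, the centralizers of the maximal
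elementary abelian subgroups. These do not suffice, because the standard
monomial $epm$ vanishes on all nine. Indeed, $p$ vanishes on $CI=A$. The
character $e$ vanishes on $2_A,2_B,2_C\subset A\colon V$ by Lemma
\ref{classes}(b). Each of the other five contains an involution outside
$A\colon V$, so $b$ is not a zero divisor there, and $bm=0$ forces $m$ to
vanish. This does not affect the statement of Theorem \ref{main}.
\end{remark}

\section{Appendix: The leading terms of the relations}

The table sorts Definition \ref{forbidden} by degree. It is not used in the
proofs. In every degree, the number of relations agrees with the
computer-generated list in \cite[Appendix I]{ACKM}.
{\small
\[
\begin{array}{c|c|l}
\text{Degree}&\text{Number}&\text{Leading terms}\\ \hline
2&3& bz,\ e^2,\ ez\\
3&5& bz',\ eu,\ e\ep,\ ez',\ wz\\
4&11& bf,\ eu',\ e\ep',\ wu,\ w\ep,\ wz',\ fz,\ uz',\ \ep^2,\ \ep z',\ z'z'\\
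5&12& bm,\ wp,\ wu',\ w\ep',\ fu,\ f\ep,\ fz',\ pz',\ \ep u',\ \ep\ep',\
      z'u',\ z'\ep'\\
6&13& bk,\ ek,\ f^2,\ fp,\ fu',\ f\ep',\ p^2,\ pu',\ \ep p',\ z'p',\ u'u',\
      u'\ep',\ \ep'\ep'\\
7&8& bk',\ ek',\ wk,\ fp',\ pp',\ kz',\ u'p',\ p'\ep'\\
8&8& bi,\ wk',\ fk,\ iz,\ ku',\ \ep k',\ z'k',\ p'p'\\
9&7& fk',\ iu,\ i\ep,\ iz',\ kp',\ u'k',\ k'\ep'\\
10&6& fi,\ ip,\ iu',\ i\ep',\ k^2,\ p'k'\\
11&2& ip',\ kk'\\
12&2& ik,\ k'k'\\
13&1& ik'\\
14&1& i^2
\end{array}
\]}

\begin{thebibliography}{ACKM}

\bibitem[ACKM]{ACKM}
A.~Adem, J.~F. Carlson, D.~B. Karagueuzian and R.~J. Milgram,
\emph{The cohomology of the Sylow $2$-subgroup of the Higman--Sims group},
J. Pure Appl. Algebra \textbf{164} (2001), 275--305; arXiv:math/0008230.

\bibitem[Be]{Be}
D.~J. Benson, \emph{Representations and Cohomology I, II},
Cambridge University Press, 1991.

\bibitem[Ca]{Ca}
J.~F. Carlson, \emph{Depth and transfer maps in the cohomology of groups},
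Math. Z. \textbf{218} (1995), 461--468.

\bibitem[Ev]{Ev}
L.~Evens, \emph{The Cohomology of Groups}, Oxford University Press, 1991.

\bibitem[GK]{GK}
D.~J. Green and S.~A. King,
\emph{The computation of the cohomology rings of all groups of order $128$},
J. Algebra \textbf{325} (2011), 352--363; arXiv:1001.2577.

\bibitem[HS]{HS}
J.~Hartmann and A.~V. Shepler, \emph{Reflection groups and differential forms},
Math. Res. Lett. \textbf{14} (2007), 955--971; arXiv:0710.3232.

\bibitem[KS]{KS}
D.~B. Karagueuzian and P.~Symonds,
\emph{The module structure of a group action on a polynomial ring},
J. Algebra \textbf{218} (1999), 672--692.

\bibitem[KGE]{KGE}
S.~A. King, D.~J. Green and G.~Ellis,
\emph{The mod-$2$ cohomology ring of the third Conway group is
Cohen--Macaulay}, Algebr. Geom. Topol. \textbf{11} (2011), 719--734;
arXiv:1005.2472.

\end{thebibliography}

\end{document}
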